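\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Fun}{\mathscr{F}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\st}{\operatorname{st}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{intromain}{Theorem \ref{thm:main}}
\newtheorem*{introlemma}{Lemma \ref{lem:H}}

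\title{A short proof that semisimple groups over \\ real closed fields define affine $\Lambda$-buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a semisimple group and $\F$ a real closed field with an order compatible valuation onto $\Lambda$. Appenzeller proved that the metric quotient $\B$ of the symmetric space of $G$ over $\F$ is an affine $\Lambda$-building if the root system of $G$ is reduced. We give a short proof that applies to every root system. It checks Bennett's six axioms directly, using the Cartan, Iwasawa and Bruhat decompositions and a formula for the distance in terms of matrix entries.
\end{abstract}

\section{Introduction and main results}

Affine buildings play the role of symmetric spaces for groups over valued fields \cite{BT72}. Bennett \cite{Ben94} extended their definition so that distances may lie in any ordered abelian group $\Lambda$. Over a valued real closed field $\F$, such a building can be obtained from the symmetric space itself: one takes its $\F$-points, measures distances with the valuation in place of the logarithm, and passes to the associated $\Lambda$-metric space $\B$. For the hyperbolic plane this gives Brumfiel's tree \cite{Bru88}. For Robinson fields it gives the asymptotic cones that Kleiner and Leeb \cite{KlLe97} showed to be buildings.

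The general construction is due to Kramer and Tent \cite{KT02}, who announced the following theorem, see \cite[Theorem 4.3]{KT04}. The space $\B$ and its atlas $\Fun$ are defined in Section \ref{sec:def}.

\begin{intromain}
Let $\K\subseteq\R$ and $\F\supseteq\K$ be real closed fields, where $\F$ has an order compatible valuation with value group $\Lambda\neq0$. Let $G<\operatorname{SL}_n$ be a Zariski-connected semisimple $\K$-group that is closed under transposition. Then $(\B,\Fun)$ is an affine $\Lambda$-building, modelled on the relative root system $\Sigma$ of $G$ with the full affine Weyl group.
\end{intromain}

For reduced $\Sigma$ this is the main theorem of Appenzeller's thesis \cite{App24}. His proof, and its revised version \cite{App26}, obtain the triangle inequality from Kostant's convexity theorem. For the axiom (A2) on intersections of apartments they develop part of Bruhat--Tits theory: valuations of root groups, Jacobson--Morozov morphisms, rank one subgroups, a mixed Iwasawa decomposition and the stabilizers of arbitrary subsets of an apartment. Axioms (A5) and (A6) are then deduced from an exchange condition by the equivalence theorem of \cite{BS14}.

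We need none of these steps, and we use no result of \cite{App24,App26}. Apart from basic facts on root systems and algebraic groups \cite{Bou02,Bor91}, our inputs are the transfer principle and the classical decompositions of a real semisimple group. The argument does not distinguish reduced from non-reduced root systems, so it also answers the question on the non-reduced case posed in \cite{App24}. It does not reproduce the descriptions of pointwise stabilizers obtained there.

\subsection{Outline of the proof}

The main simplification is a test for membership in the standard apartment $\A\subseteq\B$. Let $O$ be the valuation ring and $o\in\B$ the base point. Let $H$ be the element of the Lie algebra of the split torus on which all simple roots take the value $1$.

\begin{introlemma}
For $g\in G_\F$, we have $g.o\in\A$ if and only if $g^{-1}Hg\in O^{n\times n}$.
\end{introlemma}

Splitting $g^{-1}Hg$ into its root components then exhibits $\A\cap g^{-1}.\A$ as an intersection of half-spaces, at most one for each root.

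The rest comes from formula \eqref{eq:dist}, which writes the distance between points of two apartments as a maximum over the entries of one matrix. It shows that the graph of a change of charts is convex, which completes (A2). Keeping only the diagonal entries in the maximum gives the retractions of (A5). Axiom (A6) follows by applying such a retraction to a midpoint.

\subsection{Related work}

Several ingredients are adapted from elsewhere. Reading off the Cartan projection from norms in highest weight representations is a standard technique \cite{Bst97}, and norms attached to dominant weights are used over real closed fields in \cite{BIPP23}. The stabilizer of $o$ is known from \cite{Tho02,KT02,BIPP23,App24}. Lemma \ref{lem:H} is an analogue of two facts over discretely valued fields: the description of the affine Springer fibre of a split element with regular reduction \cite{KaLu88}, and the description of an apartment as the fixed set of a bounded torus \cite[3.6]{Tit79}. Our retraction is the usual one along the orbits of an Iwahori subgroup \cite{IM65,BT72}. Rational convexity is derived from matrix entries for $\operatorname{SL}_n$ in the appendix of \cite{App24}, and our arguments for (A1), (A3) and (A4) are essentially those of \cite{App24}.

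\section{Real closed fields}

Let $\K$ and $\F$ be as in the theorem and let $v\colon\F\to\Lambda\cup\{\infty\}$ be the valuation, which is onto. We put $\ell=-v$. Order compatibility means that $0\le s\le t$ implies $\ell(s)\le\ell(t)$. Positive elements of $\F$ have roots of all orders, so $\Lambda$ is a $\Q$-vector space. The valuation ring $O=\{\ell\le0\}$ has maximal ideal $\frakm=\{\ell<0\}$. It is convex, so it contains the Archimedean field $\K$. For a matrix $P$ we put $\ell(P)=\max_{i,j}\ell(P_{ij})$. Then
\begin{equation}\label{eq:submult}
\ell(PQ)\le\ell(P)+\ell(Q).
\end{equation}

The \emph{transfer principle} \cite[Section 5.2]{BCR98} says that a first-order sentence about ordered fields with parameters in $\K$ that holds in $\R$ holds in every real closed field containing $\K$. We will apply it to $\F$ and to the copy of the residue field given by the next well-known lemma.

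\begin{lemma}\label{lem:st}
There is a real closed field $\E$ with $\K\subseteq\E\subseteq O$ and $O=\E\oplus\frakm$.
\end{lemma}
\begin{proof}
By Zorn's lemma there is a maximal subfield $\E$ of $O$ containing $\K$. As $O$ is integrally closed, $\E$ is algebraically closed in $\F$, hence real closed. Let $t\in O$. Some non-zero polynomial $p$ over $\E$ satisfies $p(t)\in\frakm$, since otherwise $\E(t)$ would be a larger subfield of $O$. As $\frakm$ is prime, we may take $p$ monic and irreducible. If $p$ were quadratic, then $p(t)=(t-b)^2+c^2\ge c^2$ with $b\in\E$ and $c\in\E^\times$, so $p(t)\notin\frakm$. Thus $p$ is linear and $t\in\E+\frakm$. Clearly $\E\cap\frakm=0$.
\end{proof}

We fix $\E$ and write $\st\colon O\to\E$ for the projection. It is a homomorphism of $\E$-algebras.

\section{Affine $\Lambda$-buildings}\label{sec:buildings}

\subsection{Apartments}

Let $\Sigma$ be a crystallographic root system, reduced or not, with basis $\Delta$ and Weyl group $W_s$. Let $V$ be its $\Q$-span, with a $W_s$-invariant rational scalar product. The \emph{model apartment} is
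$$
\A=\operatorname{Hom}_\Q(V,\Lambda)\cong V\otimes_\Q\Lambda ,
$$
and $\chi(x)\in\Lambda$ denotes the pairing of $\chi\in V$ with $x\in\A$. The full affine Weyl group is $W_a=\A\rtimes W_s$. A \emph{half-space} is a set $\{\alpha\ge t\}\subseteq\A$ with $\alpha\in\Sigma$ and $t\in\Lambda$. The \emph{sectors} of $\A$ are the images under $W_a$ of
$$
C_0=\{x\in\A\colon\delta(x)\ge0\text{ for all }\delta\in\Delta\}.
$$
These notions are unchanged when $\Sigma$ is replaced by its dual root system.

An element $\lambda\in V$ is \emph{dominant} if $\langle\lambda,\delta\rangle\ge0$ for all $\delta\in\Delta$. The dominant elements span $V$. For dominant $\lambda$ we define
$$
\|x\|_\lambda=\max_{w\in W_s}\lambda(wx).
$$
Each $\lambda-w\lambda$ is a non-negative combination of simple roots \cite[VI.1.6]{Bou02}, so
\begin{equation}\label{eq:dominant}
\|x\|_\lambda=\lambda(x)\quad\text{for }x\in C_0 .
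\end{equation}
Let $\eta=2\sum_{\alpha>0}\alpha$. The reflection in $\delta\in\Delta$ permutes the positive roots not proportional to $\delta$, so $\langle\eta,\delta\rangle>0$. Hence every $W_s$-orbit in $\A$ meets $C_0$, namely in a point where $\eta$ is maximal. Moreover
$$
\|x\|_\eta=\sum_{\alpha\in\Sigma}|\alpha(x)|,
$$
as both sides are $W_s$-invariant and agree on $C_0$. We give $\A$ the $\Lambda$-metric $\|y-x\|_\eta$. Other conventions weight the terms of this sum by positive $W_s$-invariant rational numbers. They lead to $\|\cdot\|_\lambda$ for other dominant $\lambda$, and our proof covers all of them.

\subsection{The axioms}

Let $X$ be a set and $\Fun$ a set of injections $\A\to X$, called \emph{charts}. Charts send $\A$, its half-spaces and its sectors to the \emph{apartments}, \emph{half-apartments} and \emph{sectors} of $X$. Following \cite{Ben94}, we call $(X,\Fun)$ an \emph{affine $\Lambda$-building} if it has the following properties.
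\begin{enumerate}
\item[(A1)] $\Fun$ is stable under precomposition with $W_a$.
\item[(A2)] For $f,f'\in\Fun$, the set $f^{-1}(f'(\A))$ is a finite intersection of half-spaces, and on this set $f=f'\circ w$ for some $w\in W_a$.
\item[(A3)] Any two points lie in a common apartment.
\item[(A4)] Any two sectors have subsectors that lie in a common apartment.
\item[(A5)] For every apartment $F$ and $p\in F$, there is a retraction $\rho\colon X\to F$ that does not increase distances and satisfies $\rho^{-1}(p)=\{p\}$.
\item[(A6)] Three apartments whose pairwise intersections are half-apartments have a common point.
\end{enumerate}
In (A5), the distance of two points is measured in any apartment containing both.

\section{Semialgebraic groups}

\subsection{Decompositions}

Let $G<\operatorname{SL}_n$ be as in the theorem, with Lie algebra $\frakg$. As in \cite{App24}, the construction starts from a maximal $\K$-split torus $S<G$ consisting of symmetric matrices. Let $\fraka$ be its Lie algebra and $\hat S$ its character group. We write $\hat S$ additively and denote the value of $\chi\in\hat S$ at $s$ by $s^\chi$. The decomposition
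$$
\frakg=\frakg_0\oplus\bigoplus_{\alpha\in\Sigma}\frakg_\alpha
$$
into weight spaces of $S$ is defined over $\K$, and $\Sigma$ is a root system spanning $V=\hat S\otimes\Q$. We use the notation of Section \ref{sec:buildings} for it. We assume $S\neq1$, as otherwise $\B$ is a point.

The space $\fraka_\R$ is maximal abelian in the symmetric part of $\frakg_\R$. Indeed, its centralizer there is spanned by matrices $Y$ with entries in $\K$. Such a $Y$ is symmetric and commutes with $S$, so $Y$ and $S$ are diagonal in a common basis of $\K^n$. The elements of $G$ that are diagonal in this basis form a group whose identity component is a $\K$-split torus. This torus contains $S$, and its Lie algebra contains $Y$. By maximality, $Y\in\fraka$.

Put $K=G\cap\operatorname{SO}_n$, $\frakn=\bigoplus_{\alpha>0}\frakg_\alpha$ and $U=\exp\frakn$. For a real closed field $R\supseteq\K$, let $A_R$ be the group of all $s\in S_R$ on which every character is positive. It normalizes $U_R$. Let $N_R$ be the normalizer of $A_R$ in $K_R$.

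\begin{proposition}\label{prop:dec}
The group $N_R$ induces exactly $W_s$ on $A_R$, and
\begin{align*}
G_R&=K_RA_RK_R &&\text{(Cartan)},\\
G_R&=K_RA_RU_R=A_RU_RK_R &&\text{(Iwasawa)},\\
G_R&=U_RN_RA_RU_R &&\text{(Bruhat)}.
\end{align*}
\end{proposition}
\begin{proof}
For $R=\R$ these statements are \cite[Propositions 7.31 and 7.32, Theorems 7.39 and 7.40]{Kna02}. They are first-order sentences with parameters in $\K$, so the transfer principle applies.
\end{proof}

Since $G<\operatorname{SL}_n$, the set $G(O)=G_\F\cap O^{n\times n}$ is a group. It contains $G_\E$. It also contains $K_\F$, whose matrices have entries in $[-1,1]$. The entries of a representation $\pi$ of $G$ defined over $\K$ are polynomials with coefficients in $\K\subseteq O$. So $\pi(G(O))$ has entries in $O$, and \eqref{eq:submult} gives
\begin{equation}\label{eq:biinv}
\ell(\pi(hgh'))=\ell(\pi(g))\quad\text{for }g\in G_\F\text{ and }h,h'\in G(O).
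\end{equation}
We define $\Log\colon A_\F\to\A$ by $\chi(\Log a)=\ell(a^\chi)$ for $\chi\in\hat S$. This is a surjective $W_s$-equivariant homomorphism. Its kernel is $A_\F\cap G(O)$, because $S$ is diagonalizable over $\K$.

\subsection{Highest weight representations}

We include a proof of the following standard fact.

\begin{lemma}\label{lem:rep}
For every dominant $\lambda\in V$ there are an integer $m\ge1$ and a matrix representation $\pi=\pi_\lambda$ of $G$, defined over $\K$, with the following properties.
\begin{enumerate}
\item[(i)] The torus $S$ acts diagonally, with weights $\nu_i$, and $\max_i\nu_i(x)=m\|x\|_\lambda$ for all $x\in\A$.
\item[(ii)] For $u\in U$, the matrix $\pi(u)$ is upper triangular with ones on the diagonal. If $i\ne j$ and $\pi(u)_{ij}\ne0$, then $\nu_i-\nu_j$ is a non-empty sum of simple roots.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\delta\in\Delta$, let $\frakn_\delta$ be the sum of those $\frakg_\alpha$ for which the coefficient of $\delta$ in $\alpha$ is positive. Its top exterior power is a line in $\bigwedge\frakg$ that is stable under $\frakg_0\oplus\frakn$. The weight $\lambda_\delta$ of this line is a non-empty sum of positive roots. It is fixed by the reflections in the other simple roots, since these preserve multiplicities and the coefficient of $\delta$. So $\lambda_\delta$ is orthogonal to $\Delta\setminus\{\delta\}$, and $\langle\lambda_\delta,\lambda_\delta\rangle>0$ forces $\langle\lambda_\delta,\delta\rangle>0$. Hence some multiple $m\lambda$ is a non-negative integer combination of the $\lambda_\delta$. The corresponding tensor product of lines has weight $m\lambda$ and is stable under $\frakg_0\oplus\frakn$.

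Let $\pi$ be the $\frakg$-module generated by this line. It is defined over $\K$, and it is a $G$-module as $G$ is connected. By the Poincar\'e--Birkhoff--Witt theorem, its weights arise from $m\lambda$ by subtracting positive roots. So $\max_i\nu_i=m\lambda$ on $C_0$. The set of weights is $W_s$-invariant, and (i) follows from \eqref{eq:dominant}. For (ii), order a $\K$-basis of weight vectors by decreasing $\langle\nu_i,\eta\rangle$, and use that $U=\exp\frakn$ and that $\frakg_\alpha$ raises weights by $\alpha$.
\end{proof}

\section{Definition of the building $\B$}\label{sec:def}

\subsection{The pseudo-distance}

The \emph{non-standard symmetric space} is $\X_\F=\{gg^{\mathsf T}\colon g\in G_\F\}$, which we identify with $G_\F/K_\F$. For dominant $\lambda$ we put
$$
d_\lambda(gK_\F,hK_\F)=\|\Log a\|_\lambda,\qquad\text{where }g^{-1}h\in K_\F\,a\,K_\F\text{ and }a\in A_\F .
$$
The function $d=d_\eta$ takes the value $\ell\big(\prod_{\alpha\in\Sigma}\max\{a^\alpha,a^{-\alpha}\}\big)$. It is the pseudo-distance of \cite{App24}. The other $d_\lambda$ need not be symmetric.

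\begin{proposition}\label{prop:d}
Each $d_\lambda$ is well defined, is $G_\F$-invariant, satisfies the triangle inequality, and depends only on the cosets $gG(O)$ and $hG(O)$. The function $d$ is symmetric and non-negative, and it vanishes exactly when $gG(O)=hG(O)$.
\end{proposition}
\begin{proof}
Let $\pi=\pi_\lambda$. By Lemma \ref{lem:rep}(i) and \eqref{eq:biinv},
\begin{equation}\label{eq:norm}
m\|\Log a\|_\lambda=\ell(\pi(a))=\ell(\pi(g^{-1}h)).
\end{equation}
The claims on $d_\lambda$ now follow from \eqref{eq:submult} and \eqref{eq:biinv}. The sum $\sum_\alpha|\alpha(\Log a)|$ is non-negative and unchanged when $a$ is inverted. It vanishes if and only if $a\in G(O)$, that is, if and only if $g^{-1}h\in G(O)$.
\end{proof}

\subsection{The building}

Let $\B$ be the quotient of $\X_\F$ by the relation $d=0$, and let $o$ be the class of $\Id$. By Proposition \ref{prop:d}, we have $\B=G_\F/G(O)$, and all $d_\lambda$ descend to $\B$. The map
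$$
f_0\colon\A\to\B,\qquad\Log a\mapsto a.o
$$
is well defined and injective. The atlas is $\Fun=\{g.f_0\colon g\in G_\F\}$. We identify $\A$ with its image under $f_0$, so that $o=0$. Then $A_\F$ acts on $\A$ by all translations and $N_\F$ acts as $W_s$. Thus $N_\F A_\F$ induces $W_a$ on $\A$.

For $x=\Log a$ and $y=\Log b$, equation \eqref{eq:norm} gives $m\,d_\lambda(x,g.y)=\ell(\pi(a^{-1}gb))$. As $\pi(a)$ and $\pi(b)$ are diagonal, we obtain for all $x,y\in\A$ and $g\in G_\F$
\begin{equation}\label{eq:dist}
m\,d_\lambda(x,g.y)=\max_{i,j}\big(\ell(\pi(g)_{ij})-\nu_i(x)+\nu_j(y)\big).
\end{equation}
In particular $d_\lambda(x,y)=\|y-x\|_\lambda$, so the charts are isometric. For $\pi=\pi_\eta$ we find
\begin{equation}\label{eq:graph}
g.y=x\quad\iff\quad\ell(\pi(g)_{ij})\le\nu_i(x)-\nu_j(y)\ \text{ for all }i,j.
\end{equation}

\begin{lemma}\label{lem:U}
Every $u\in U_\F$ fixes a subsector of $C_0$ pointwise. Every $u\in U_\E$ fixes $C_0$ pointwise.
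\end{lemma}
\begin{proof}
Let $t=\ell(\pi_\eta(u))\ge0$. By Lemma \ref{lem:rep}(ii) and \eqref{eq:graph}, $u$ fixes every $x$ with $\delta(x)\ge t$ for all $\delta\in\Delta$. These points form a subsector of $C_0$. If $u\in U_\E$, then $t=0$.
\end{proof}

\section{Verification of the axioms for $\B$}

\begin{theorem}\label{thm:main}
The pair $(\B,\Fun)$ is an affine $\Lambda$-building with model apartment $\A$ and affine Weyl group $W_a$, whether or not $\Sigma$ is reduced.
\end{theorem}

\subsection{Axioms (A1), (A3) and (A4)}

Axiom (A1) holds because $N_\F A_\F$ induces $W_a$. For (A3), consider points $g.o$ and $h.o$, and write $g^{-1}h=kak'$ by the Cartan decomposition. Both points lie in $gk.\A$.

For (A4) we may assume that the sectors are $C_0$ and $g.C_0$. By the Bruhat decomposition, $g=ukau'$ with $u,u'\in U_\F$, $k\in N_\F$ and $a\in A_\F$. By Lemma \ref{lem:U}, $u$ fixes a subsector $C$ of $C_0$ and $u'$ fixes a subsector $C'$. The apartment $u.\A$ contains both $C=u.C$ and $g.C'=uka.C'$.

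\subsection{Axiom (A2)}

Given charts $f=g_1.f_0$ and $f'=g_2.f_0$, put $g=g_2^{-1}g_1$. Then $f^{-1}(f'(\A))$ is the set
$$
\Omega_g=\{x\in\A\colon g.x\in\A\}.
$$
We have to show that $\Omega_g$ is a finite intersection of half-spaces and that $g$ acts on it as an element of $W_a$.

We view characters of $S$ as linear forms on $\fraka$ by differentiation. Let $H\in\fraka_\K$ be the element with $\delta(H)=1$ for all $\delta\in\Delta$.

\begin{lemma}\label{lem:H}
For $g\in G_\F$, we have $g.o\in\A$ if and only if $g^{-1}Hg\in O^{n\times n}$.
\end{lemma}
\begin{proof}
Neither condition changes when $g$ is multiplied by $A_\F$ on the left or by $G(O)$ on the right. If $g.o\in\A$, we may therefore assume $g=\Id$, and $H$ has entries in $\K\subseteq O$.

For the converse we may assume $g\in U_\F$, by the Iwasawa decomposition. Let $\pi=\pi_\eta$ and $P=\pi(g)$. Let $D=\mathrm d\pi(H)$, the diagonal matrix with entries $\nu_i(H)$. The matrix
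$$
Z=P^{-1}DP-D=\mathrm d\pi(g^{-1}Hg-H)
$$
is strictly upper triangular. Its entries lie in $O$, since the linear map $\mathrm d\pi$ is defined over $\K$. The identity $DP-PD=PZ$ reads
$$
(\nu_i-\nu_j)(H)\,P_{ij}=\sum_{k<j}P_{ik}Z_{kj}.
$$
If $i\neq j$ and $P_{ij}\ne0$, then $(\nu_i-\nu_j)(H)$ is a positive integer by Lemma \ref{lem:rep}(ii), hence a unit of $O$. By induction on $j$, all $P_{ij}$ lie in $O$. So $g.o=o$ by \eqref{eq:graph}.
\end{proof}

\begin{proposition}\label{prop:convex}
The set $\Omega_g$ is a finite intersection of half-spaces.
\end{proposition}
\begin{proof}
Decompose $g^{-1}Hg=Y_0+\sum_{\alpha\in\Sigma}Y_\alpha$ into weight vectors, and let $x=\Log a$. By Lemma \ref{lem:H}, $x\in\Omega_g$ if and only if
$$
(ga)^{-1}H(ga)=Y_0+\sum_{\alpha\in\Sigma}a^{-\alpha}\,Y_\alpha
$$
has entries in $O$. The projections to the weight spaces are defined over $\K$, so this holds if and only if every summand has entries in $O$. If $\ell(Y_0)>0$, then $\Omega_g$ is empty, and so is the intersection of two disjoint half-spaces. Otherwise
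\[
\Omega_g=\bigcap_{\alpha\in\Sigma,\ Y_\alpha\ne0}\{\alpha\ge\ell(Y_\alpha)\}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:w}
There is a $w\in W_a$ with $g.y=w(y)$ for all $y\in\Omega_g$.
\end{proposition}
\begin{proof}
We may assume $\Omega_g\neq\emptyset$. After multiplying $g$ on both sides by elements of $A_\F$, we may also assume $g.o=o$. By \eqref{eq:graph}, the set
$$
\Gamma=\{(x,y)\in\A\times\A\colon x=g.y\}
$$
is closed under convex combinations with rational coefficients. For $(x,y)\in\Gamma$ and every dominant $\lambda$ we have
$$
\|x\|_\lambda=d_\lambda(g.o,g.y)=\|y\|_\lambda .
$$
The dominant elements span $V$, so by \eqref{eq:dominant} the $W_s$-orbits of $x$ and $y$ meet $C_0$ in the same point. Hence $\Gamma$ is covered by the finitely many $\Q$-subspaces $L_w=\{(wy,y)\colon y\in\A\}$ with $w\in W_s$.

Choose a minimal subcover and a member $L_w$ of it. By minimality, some $\gamma\in\Gamma$ lies in no other member. Let $\gamma'\in\Gamma\setminus\{\gamma\}$. Two of the infinitely many rational convex combinations of $\gamma$ and $\gamma'$ lie in the same member of the subcover. That member then contains $\gamma$ and $\gamma'$, so it is $L_w$. Thus $\Gamma\subseteq L_w$.
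\end{proof}

Propositions \ref{prop:convex} and \ref{prop:w} prove (A2).

\subsection{Axiom (A5)}

Applying $\st$ to matrix entries gives a homomorphism $\st\colon G(O)\to G_\E$ that is the identity on $G_\E$. Consider the group
$$
I=\{h\in G(O)\colon\st(h)\in U_\E\}.
$$
We have $G(O)=\ker(\st)\,G_\E$, so the Bruhat decomposition of $G_\E$ gives
\begin{equation}\label{eq:I}
K_\F\subseteq G(O)=I\,N_\E A_\E U_\E .
\end{equation}

\begin{proposition}\label{prop:rho}
The rule $\rho(h.x)=x$, for $h\in I$ and $x\in\A$, defines a retraction $\rho\colon\B\to\A$. It increases no $d_\lambda$, and $\rho^{-1}(o)=\{o\}$. The image under $\rho$ of any sector of $\B$ contains a sector of $\A$.
\end{proposition}
\begin{proof}
The Cartan decomposition and $\A=N_\F.C_0$ give $\B=K_\F.C_0$. As $U_\E$ fixes $C_0$, it follows from \eqref{eq:I} that $\B=I.\A$.

Let $h\in I$ and $\pi=\pi_\lambda$. The matrix $\st(\pi(h))=\pi(\st(h))$ has ones on the diagonal, so $\ell(\pi(h)_{ii})=0$ for all $i$. Keeping only the terms with $i=j$ in \eqref{eq:dist}, we get $d_\lambda(x,h.y)\ge d_\lambda(x,y)$. Since $I$ is a group,
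$$
d_\lambda(h.x,h'.y)\ge d_\lambda(x,y)\quad\text{for all }h,h'\in I\text{ and }x,y\in\A .
$$
For $\lambda=\eta$ this shows that $h.x=h'.y$ implies $x=y$. So $\rho$ is well defined, fixes $\A$ and increases no $d_\lambda$. Moreover $\rho^{-1}(o)=I.o=\{o\}$.

Finally consider a sector $g.C_0$. By the Iwasawa decomposition and \eqref{eq:I}, $g=hkau$ with $h\in I$, $k\in N_\F$, $a\in A_\F$ and $u\in U_\F$. If $C\subseteq C_0$ is a subsector fixed by $u$, then $\rho(g.C)=ka.C$ is a sector of $\A$.
\end{proof}

As $A_\F$ is transitive on $\A$, every pair of an apartment and a point in it has the form $(g.\A,g.o)$. The map $g\circ\rho\circ g^{-1}$ is then the retraction required by (A5).

\subsection{Axiom (A6)}

\begin{lemma}\label{lem:mid}
Let $q\in\B$ and $x=\rho(q)$. Every apartment that contains $q$ and $-x$ contains $o$.
\end{lemma}
\begin{proof}
Suppose $-x=f(y)$ and $q=f(z)$ for a chart $f$, and put $p=f(\frac{y+z}2)$. Let $\lambda$ be dominant. Since $q\in I.x$ and $I$ fixes $o$, we have $d_\lambda(o,q)=\|x\|_\lambda$. Hence
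$$
d_\lambda(-x,p)=d_\lambda(p,q)=\tfrac12d_\lambda(-x,q)\le\tfrac12\big(d_\lambda(-x,o)+d_\lambda(o,q)\big)=\|x\|_\lambda .
$$
Put $e=\rho(p)$. Applying $\rho$ yields $\|x+e\|_\lambda\le\|x\|_\lambda$ and $\|x-e\|_\lambda\le\|x\|_\lambda$. Choose $w\in W_s$ with $wx\in C_0$. Then
$$
\lambda(wx)\pm\lambda(we)\le\|x\pm e\|_\lambda\le\|x\|_\lambda=\lambda(wx).
$$
So $\lambda(we)=0$ for all dominant $\lambda$, and $e=0$. As $\rho^{-1}(o)=\{o\}$, we get $o=p\in f(\A)$.
\end{proof}

\begin{proposition}
Axiom (A6) holds.
\end{proposition}
\begin{proof}
We may assume that the three apartments are $\A$, $F$ and $F'$. By (A2), the half-apartments $\A\cap F$ and $\A\cap F'$ are half-spaces of $\A$. Suppose that they are disjoint. Two half-spaces meet if their roots are linearly independent or positively proportional. So, after a translation by an element of $A_\F$,
$$
\A\cap F=\{\alpha\ge t\}\quad\text{and}\quad\A\cap F'=\{\alpha\le-t\}
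$$
for some $\alpha\in\Sigma$ and $t>0$. In particular $o\notin F\cup F'$.

The half-apartment $F\cap F'$ contains a sector. By Proposition \ref{prop:rho}, $\rho(F\cap F')$ contains a sector of $\A$, and $|\alpha|$ is unbounded on every sector of $\A$. So there is a $q\in F\cap F'$ with $|\alpha(\rho(q))|\ge t$. Then $-\rho(q)$ lies in $F$ or in $F'$. By Lemma \ref{lem:mid} that apartment contains $o$, a contradiction.
\end{proof}

All six axioms hold, and Theorem \ref{thm:main} is proved.

\end{document}
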